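# Anderson localization in elongated speckle: What sets the mobility edge?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mobility edge of cold atoms in blue-detuned speckle is commonly read off a single curve, with an energy unit built from the geometric mean of the three correlation lengths. This rule rests on numerics at moderate anisotropy. We treat the opposite limit analytically, for a single monochromatic speckle of numerical aperture $\theta\to0$. The threshold is then set by the integrated density of states $N$ of a two-dimensional cross-section, through $N\approx\ln^{-2}(1/\theta)$. Below it, we prove that the three-dimensional spectrum is pure point. Above it, we prove that a wire of logarithmic width carries wave packets ballistically. We compute the threshold with its leading constant. We also prove that the geometric-mean rule fails at strong anisotropy, by as much as the whole disorder amplitude. Extended states of the infinite system are not constructed.

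---

In three dimensions, disorder is expected to trap a quantum particle only below a critical energy, the mobility edge [1,2]. Cold atoms in laser speckle give direct access to this energy. The first measurements [3–5], however, disagreed with one another and in part with transfer-matrix [6], level-statistics [7] and self-consistent [8] calculations. Pasek, Orso and Delande [9] made different geometries comparable by finding numerically that

$$\frac{E_c}{V_0}\simeq\mathcal F\!\left(\frac{V_0}{E_\sigma}\right),\qquad E_\sigma=\frac{\hbar^2}{m(\sigma_x\sigma_y\sigma_z)^{2/3}} .\tag{1}$$

Here $V_0$ is the mean potential, the edge $E_c$ is counted from this mean, and the $\sigma_i$ are the correlation lengths. The function $\mathcal F$ is negative and approaches about $-1$ at large argument.

An energy-resolved experiment has since confirmed this curve, and its authors regard the result as valid for any anisotropy [10]. Reference [9] was more cautious. Its single-beam data stop at aperture $0.4$, because narrower beams require very large grids.

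Here we analyze these narrow beams with proofs instead of simulations. We show that Eq. (1) cannot be extended to them, and we find the law that takes its place. The axial correlation length enters this law through iterated logarithms rather than through a power.

## Statistical properties of elongated speckle potentials

Consider a scalar monochromatic beam of wave number $k_L$ and numerical aperture $\theta\le1/4$. We measure the transverse position $x\in\mathbb R^2$ in units of $1/(k_L\theta)$ and the axial position $z$ in units of $1/(k_L\theta^2)$. Energies are in units of

$$E_\perp=\hbar^2k_L^2\theta^2/2m,$$

and times in units of $\hbar/E_\perp$. With $r=(x,z)$ and $v=V_0/E_\perp$, the Hamiltonian is

$$H=-\Delta_x-\theta^2\partial_z^2+V,\qquad V=v|u|^2,\tag{2}$$

$$u(r)=\int k_r(p)\,W(dp),\qquad k_r(p)=a(p)\,e^{i(p\cdot x-\omega(p)z)} .\tag{3}$$

Here $W$ is complex Gaussian white noise and $\omega(p)=(1-\sqrt{1-\theta^2|p|^2})/\theta^2$, so no paraxial approximation is made. The pupil amplitude $a$ is smooth and radial, positive for $|p|<1$ and zero elsewhere, with $\int a^2=1$.

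The potential obeys the Rayleigh law, and the field correlations decay only as $1/|r|$. The correlation lengths are of order one in our units, so

$$E_\sigma\asymp\theta^{2/3}E_\perp .\tag{4}$$

Arbitrarily large and arbitrarily dark regions occur, so the spectrum is $[0,\infty)$. We count dimensionless energies $\varepsilon$ from its bottom. Let $\varepsilon_c$ be the supremum of the energies below which the spectrum is almost surely pure point. Then $E_c=E_\perp\varepsilon_c-V_0$.

Each cross-section defines a two-dimensional operator $h(z)=-\Delta_x+V(\cdot,z)$, whose law depends on neither $z$ nor $\theta$. Let $N(\varepsilon)$ be its integrated density of states. This is the limiting mean number per unit area of Dirichlet levels at most $\varepsilon$ in a large square.

## Scaling of the mobility edge at strong anisotropy

Write $\mathcal L=\ln(1/\theta)$. The following picture motivates the result and is not used in the proofs.

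The low levels of $h(z)$ sit in rare dark spots, which form needles in three dimensions. An atom moves slowly along a needle. It can pass to another needle at an avoided crossing, whose gap is exponentially small in their separation. The crossing is adiabatic when the gap exceeds a power of $\theta$, that is, for separations up to order $\mathcal L$. The same logarithmic range governs slowly driven Anderson insulators [11,12]. The needles should therefore connect when $N\mathcal L^2\approx1$.

To describe transport, let $H_M$ be $H$ in the wire $(-M,M)^2\times\mathbb R$ with hard walls, and let $H_\infty=H$. A *packet of energy* $\varepsilon$ is a normalized state $\Psi$ supported in $|x|_\infty\le1/\theta$, $|z|\le2$, with $\|(H_M-\varepsilon)\Psi\|\le\theta^{1/2}$.

**Theorem 1.** *Fix $v>0$, $0<\delta<1$ and $A>0$, and put $\ell=\mathcal L^{\delta/20}$. For all sufficiently small $\theta$ and all $\varepsilon\in(0,1]$, the following hold.*

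*(a) If $N(\varepsilon+6/\ell)\le\mathcal L^{-2-\delta}$, then almost surely $H$ has pure point spectrum in $[0,\varepsilon]$. Its eigenfunctions there decay at least as $e^{-c|r|^{2/3}}$.*

*(b) Under the same condition, the following holds with probability at least $1-\theta$. For every $M\le\infty$, every packet of energy at most $\varepsilon$ has weight at most $\theta^{1/2}$ in $|z|\ge\mathcal L^2$ at all times $0\le t\le\theta^{-A}$.*

*(c) If $N(\varepsilon-6/\ell)\ge\mathcal L^{-2+\delta}$, take $M=\mathcal L/\ell^2$. With probability at least $1-e^{-\ell/2}$, some packet of energy $\varepsilon$ carries weight at least $1-\theta$ into $|z-e^{\ell}|\le2$ at a time $t\le\ell e^{\ell}/\theta$.*

The distance $e^\ell$ in (c) exceeds every power of the wire's width. It is covered at the classical axial speed.

Define the *transport threshold* $\varepsilon_t$ as the infimum of the energies at which, for some $M\le\infty$, some packet carries half its weight to $|z|\ge\mathcal L^2$ within the time $\theta^{-2}$. Parts (b) and (c) bound it from both sides, and the low-energy tail of $N$ makes the bounds explicit.

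**Theorem 2.** *Fix $v>0$. Let $j_0$ be the first zero of the Bessel function $J_0$, and set*

$$\varepsilon_*=\frac{j_0^2}{8}\,\frac{\ln\ln\ln(1/\theta)}{\ln\ln(1/\theta)} .\tag{5}$$

*As $\theta\to0$, $\varepsilon_t/\varepsilon_*\to1$ in probability, and $\liminf\varepsilon_c/\varepsilon_*\ge1$.*

To leading order, the threshold lies $\varepsilon_*E_\perp$ above the bottom of the potential. It depends on neither the disorder amplitude nor the pupil profile.

A direct test of Eq. (1) requires $v\to0$, because of Eq. (4). This regime is covered by our last result.

**Theorem 3.** *There is a constant $C$, depending only on $a$, such that for all small $\theta$ and all $\theta\le v\le1$,*

$$\frac{E_c}{V_0}\ge-C\,\frac{V_0}{E_\perp}\,\ln^3\frac1\theta .\tag{6}$$

At fixed $V_0/E_\sigma$, the right side is $O(\theta^{2/3}\mathcal L^3)$ and tends to zero. Hence **no negative function $\mathcal F$ can satisfy Eq. (1) as $\theta\to0$**, even asymptotically.

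The failure can be as large as the disorder amplitude itself. For $v=\theta^{1/3}$ we have $V_0/E_\sigma\to\infty$, so Eq. (1) would give $E_c\approx-V_0$. Theorem 3 gives $E_c\ge-o(V_0)$.

## Discussion of numerical and experimental results

These results do not conflict with the data of Ref. [9], or with the measurements of Ref. [10] at an aspect ratio of about five. They show that the collapse seen there is confined to moderate anisotropy. For a narrow beam, the crossover out of the quantum regime is controlled by $E_\perp$, which is much larger than $E_\sigma$. The direction of the deviation agrees with the self-consistent finding that anisotropy favors localization [8].

The iterated logarithms in Eq. (5) converge far too slowly for a numerical comparison with existing experiments. The more informative statement is Theorem 1, which retains the full function $N$ and reduces the location of the threshold to a two-dimensional counting problem.

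The tail of $N$ used for Theorem 2 has the logarithmic correction that Falco *et al.* obtained heuristically in one dimension [13]. Theorem 3 is of the type proved by Klopp for independent impurities [14]. What matters here is its uniformity in the anisotropy.

One limitation should be stated plainly. We determine $\varepsilon_t$ from both sides, but we bound the spectral edge $\varepsilon_c$ only from below. The walls in Theorem 1(c) are needed to isolate a transverse mode. Since many such wires fit side by side, scaling theory [2] suggests that $\varepsilon_c\sim\varepsilon_*$, but we have not proved it. The recently announced construction of extended states [15] concerns independent lattice disorder and does not cover speckle.

## Conclusions

For a strongly elongated speckle, the geometric mean of the correlation lengths is the wrong scaling variable. The infinite system stays localized until a cross-section holds about one accessible state per area $\ln^2(1/\theta)$. At the same density, axial transport begins in wires. Proving diffusion without walls above this threshold, and treating crossed beams, remain open.

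## Supplementary Information

The proofs use Lemmas 1–4 of the Methods section. We write $\Lambda_L(r)=r+(-L,L)^3$, $\Lambda_L=\Lambda_L(0)$, $L_0=\theta^{-2}$ and $\nabla_\theta=(\nabla_x,\theta\partial_z)$. The $L^2$ norm on a set $S$ is $\|\cdot\|_S$. Constants $C,c>0$ never depend on $\theta$. In the proof of Theorem 1 we put $\mu=1/\ell$, and we use $\mathcal L^\delta=\ell^{20}$.

**Counting cross-sectional states.** Let $\lambda_Q(z)$ be the lowest Dirichlet level of $h(z)$ in a square $Q$ of side $2L\ge2$. For $\varepsilon\le2$,

$$\mathbb P(\lambda_Q\le\varepsilon)\le|Q|\,N(\varepsilon),\qquad N(\varepsilon)\le C\,\mathbb P(\lambda_Q\le\varepsilon+CL^{-2}).\tag{7}$$

The first bound is Dirichlet bracketing.

For the second, take a partition of unity $\sum\chi_Q^2=1$ subordinate to the squares centered on $L\mathbb Z^2$, with $\sum|\nabla\chi_Q|^2\le CL^{-2}$. By the IMS localization formula, the isometry $\psi\mapsto(\chi_Q\psi)_Q$ raises the energy by at most $CL^{-2}$. There are $L^{-2}$ squares per unit area. Each holds at most $CL^2$ levels below $\varepsilon+CL^{-2}$, and none unless $\lambda_Q\le\varepsilon+CL^{-2}$. The min–max principle gives the bound.

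**Absence of long chains of needles.** Assume the hypothesis of Theorem 1(a). Consider the cubes $B=\Lambda_\ell(r)=Q\times I$ with $r\in\ell\mathbb Z^3\cap\Lambda_{L_0}$. Lemma 1(i), with exponent $40/\delta$, gives $|V-V_B|\le\mu$ in all of them, except with probability $CL_0^3e^{-\mathcal L^2}$.

Call $B$ and its center *open* if, for some $z\in I$, the lowest Dirichlet level in $Q$ computed with $V_B$ is at most $\varepsilon+4\mu$.

By Eq. (11), $|\partial_zV|\le\ell$ in $B$ except with probability $Ce^{-c\ell}$. When this bound holds and $|V-V_B|\le\mu$, an open cube has $\lambda_Q(z)\le\varepsilon+6\mu$ at one of $C\ell^3$ equally spaced values of $z$. Equation (7) then gives

$$\mathbb P(B\text{ open})\le q:=C\ell^{-15}\mathcal L^{-2}.$$

Put $R=\mathcal L\ell^3$ and $n=\lceil\mathcal L\rceil$, and define the norm

$$\|r\|_*=\max\big(|x|_\infty/R,\ |z|/\ell^3\big).$$

A *chain* is a sequence of centers $r_1,\dots,r_n$ with $\|r_{j+1}-r_j\|_*\le11$ and $\|r_i-r_j\|_*\ge1$ for $i\ne j$.

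The points of a chain at Euclidean distance less than $R/2$ from $r_i$ must have axial coordinates at least $\ell^3$ apart. Treating these and the remaining points separately, Lemma 1(ii) gives

$$\sum_{j\ne i}\|\Pi_{B_i}\Pi_{B_j}\|\le C\ell^2\Big(\frac{\ln n}{\ell^3}+\frac nR\Big)=o(1).$$

By Lemma 1(iii), all cubes of a given chain are open with probability at most $(q\,\mathcal L^{o(1)})^n$.

Each step of a chain has at most $C\mathcal L^2\ell^6$ choices, and $C\mathcal L^2\ell^6q\,\mathcal L^{o(1)}\le\ell^{-8}$. An open chain therefore exists with probability at most $CL_0^3\ell^{-8(n-1)}$. This is smaller than any power of $\theta$.

From now on we assume that there is no open chain and that $|V-V_B|\le\mu$ in every cube.

**Construction of a closed barrier.** Let $U_0\subset\Lambda_{L_0/3}$. Enlarge it to a set $U$ by adding every open center that can be reached from $U_0$ through open centers, in steps of $\|\cdot\|_*$-length at most $10$.

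The set $U$ stays within $\|\cdot\|_*$-distance $11n+10$ of $U_0$. Otherwise, take a path of open centers that goes farther, and let $r_1$ be its first point. Let $r_{j+1}$ be the successor of the last point of the path at distance less than $1$ from $r_j$. This produces an open chain.

Let $d$ be the $\|\cdot\|_*$-distance to $U$. Every open center has $d=0$ or $d\ge10$. Hence no open cube meets the region

$$\mathcal M=\{1<d<9\}\subset\Lambda_{L_0/2}.$$

In every cube that meets $\mathcal M$ we thus have $\lambda_Q(z)>\varepsilon+3\mu$ for all $z\in I$. Drop the axial kinetic energy and apply the IMS formula in each cross-section. This gives $H\ge\varepsilon+2\mu$ on functions supported in $\mathcal M$.

Since $|\nabla_\theta d|\le C/R$, Lemma 2(i) applies to

$$F=\nu\min\{1,\tfrac12(3-|d-5|)_+\},\qquad \nu=cR\sqrt\mu=c\mathcal L\ell^{5/2}.$$

This function equals $\nu$ on $S=\{4\le d\le6\}$. Let $\chi$ be the indicator of $\{d\le5\}$, smoothed on the unit scale. Lemma 2(i,ii) gives, for all $0\le\varepsilon'\le\varepsilon+\mu$,

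$$\|[H,\chi]\psi\|\le Ce^{-\nu}\|\psi\|_{\mathcal M}+C\ell\,\|(H-\varepsilon')\psi\|_{\mathcal M}.\tag{8}$$

The factor $e^{-\nu}$ is smaller than any power of $\theta$. Equation (8) also holds in every wire.

**Localization and confinement: proof of Theorem 1(a,b).** For (a), take $U_0=\Lambda_{L_0/3}$ and fix $\varepsilon'\le\varepsilon$. By Lemma 3, the Dirichlet resolvent of $\Lambda_{L_0}$ at $\varepsilon'$ has norm at most $L_0^{299}$, except with probability $L_0^{-285}$. Lemma 2(iii) and Eq. (8) then give Eq. (13) with $\gamma\le CL_0^{299}e^{-\nu}\le L_0^{-3}$. Thus Eq. (14) holds, and Lemma 4 proves (a).

For (b), take $U_0=\{|x|_\infty\le1/\theta,\ |z|\le2\}$. Then $\chi=1$ on $U_0$, and $\chi=0$ for $|z|\ge\mathcal L^2$.

Let $P$ be the spectral projection of $H_M$ on $[0,\varepsilon+\mu]$. Split it into at most $Ce^\nu$ orthogonal projections $P_j$ on intervals of length at most $e^{-\nu}$. Equation (8) gives $\|[H_M,\chi]P_j\|\le C\ell e^{-\nu}$, and summing the squares gives

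$$\|[H_M,\chi]P\|\le C\ell e^{-\nu/2}.$$

A packet of energy at most $\varepsilon$ satisfies $\chi\Psi=\Psi$ and $\|(1-P)\Psi\|\le\ell\theta^{1/2}$. By Duhamel's formula,

$$\|(1-\chi)e^{-itH_M}\Psi\|\le2\|(1-P)\Psi\|+t\,\|[H_M,\chi]P\|\le\theta^{1/4}$$

for $t\le\theta^{-A}$. This proves (b). ∎

**Ballistic transport: proof of Theorem 1(c).** Put $Z=e^\ell$. Here $h(z)$ acts on $(-M,M)^2$ with hard walls. Let $\lambda(z)$ be its lowest level and $\varphi(z)$ its normalized positive ground state. By Eq. (11), except with probability $e^{-\ell}$,

$$|\partial_z^jV|\le C\ell\quad\text{on }(-M,M)^2\times[0,Z],\qquad 0\le j\le3 .$$

*Step 1: the lowest mode is classically allowed everywhere.* In a given cross-section, place $c\mathcal L^2\ell^{-6}$ squares of side $2\ell$ on a grid of spacing $40\ell$. By Eq. (7), each has $\lambda_Q\le\varepsilon-5\mu$ with probability at least $c\mathcal L^{-2}\ell^{20}$.

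Replace $V$ by $V_B$ in the cube around each square. Lemma 1(i) changes the levels by at most $\mu$, outside an event of probability $Ce^{-\mathcal L^2}$ per cube. The improved bound in Lemma 1(ii) gives $\kappa\le2$. Apply Lemma 1(iii) to the events that the modified levels exceed $\varepsilon-4\mu$. We obtain

$$\mathbb P\big(\lambda(z)>\varepsilon-3\mu\big)\le Ce^{-c\ell^{14}}.$$

Take a union bound over a grid in $z$ of spacing $\ell^{-3}$, and use the bound on $\partial_zV$. With total probability at least $1-e^{-\ell/2}$, we have $\lambda(z)\le\varepsilon-\mu$ throughout $[0,Z]$.

*Step 2: its gap is at least $\theta^{o(1)}$.* This is a deterministic comparison, in the spirit of Ref. [16]. The Dirichlet heat kernel of $(0,\pi)$ satisfies

$$\frac{p_s(y,y')}{\sin y\sin y'}=\frac1\pi\int_{-1}^1\sum_{k\ge1}ke^{-k^2s}\,\frac{\sin k\alpha}{\sin\alpha}\,dw,\qquad\cos\alpha=\cos y\cos y'+w\sin y\sin y',$$

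as termwise integration shows. The sum is proportional to the heat kernel of the unit three-sphere. By the two-sided Gaussian bounds [17], the ratio of its maximum to its minimum is at most $e^{C/s}$ for $s\le1$.

Rescale this to the square at time $M$, which corresponds to $s\asymp1/M$. Since $0\le V\le C\ell$, the Feynman–Kac formula gives

$$c_1\varphi_0(x)\varphi_0(x')\le e^{-Mh}(x,x')\le c_2\varphi_0(x)\varphi_0(x'),\qquad c_2/c_1\le e^{C\ell M},\tag{9}$$

where $\varphi_0$ is the free ground state.

Integrating the upper bound against $\varphi$ gives $e^{-M\lambda}\varphi\le c_2\langle\varphi_0,\varphi\rangle\varphi_0$. Hence the Markov kernel $e^{M\lambda}\varphi(x)^{-1}e^{-Mh}(x,x')\varphi(x')$ is at least $c_1/c_2$ times the probability density $\varphi_0\varphi/\langle\varphi_0,\varphi\rangle$. It therefore contracts oscillations by $1-c_1/c_2$, and this number bounds all its nontrivial eigenvalues. The gap of $h$ is thus at least

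$$\frac{c_1}{Mc_2}\ge M^{-1}e^{-C\mathcal L/\ell}=\theta^{o(1)}.$$

By perturbation theory, the first three $z$-derivatives of $\lambda$, of $\varphi$ and of the reduced resolvent $(h-\lambda)^{-1}$ are bounded by $\theta^{-o(1)}$.

*Step 3: a traveling solution.* We use a Born–Oppenheimer ansatz [18]. Put

$$\xi=\sqrt{\varepsilon-\lambda}\in[\sqrt\mu,1],\qquad \Phi(z)=\int_0^z\xi,\qquad s(z)=\int_0^z\frac{1}{2\xi},\qquad\tau=\theta t .$$

For $\mathcal D=2\xi\partial_z+\xi'+\partial_\tau$, direct differentiation gives

$$(H_M-i\partial_t)\,e^{i(\Phi-\varepsilon\tau)/\theta}w=e^{i(\Phi-\varepsilon\tau)/\theta}\big[(h-\lambda)-i\theta\mathcal D-\theta^2\partial_z^2\big]w .$$

Fix a normalized $g\in C_c^\infty(0,1)$ and let $b=(2\xi)^{-1/2}g(s(z)-\tau)$. Then $\mathcal Db=0$, and $\int|b|^2dz=1$ for $0\le\tau\le s(Z)-1$. Since $\varphi'\perp\varphi$, we may set

$$w=w_0+\theta w_1,\qquad w_0=b\varphi,\qquad w_1=2i\xi b\,(h-\lambda)^{-1}\varphi'.$$

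The terms of order $1$ and $\theta$ cancel. The remainder is $-\theta^2(i\mathcal Dw_1+\partial_z^2w)$, which has norm at most $\theta^{2-o(1)}$.

The state $\Psi=e^{i\Phi/\theta}w_0|_{\tau=0}$ is normalized and supported in $0\le z\le2$. It satisfies $\|(H_M-\varepsilon)\Psi\|\le\theta^{1-o(1)}$, so it is a packet of energy $\varepsilon$.

At the time $t=(s(Z)-1)/\theta\le\ell Z/\theta$, the ansatz is supported in $Z-2\le z\le Z$. Since $\ell Z=\theta^{-o(1)}$, Duhamel's formula shows that it differs from $e^{-itH_M}\Psi$ by at most $\theta^{1-o(1)}$ in norm. This proves (c). ∎

**Low-energy tail: proof of Theorem 2.** We claim that, for fixed $v$,

$$-\ln N(\varepsilon)\sim\frac{j_0^2}{4\varepsilon}\ln\frac1\varepsilon\qquad(\varepsilon\to0).\tag{10}$$

Granting this, $-\ln N/\ln\mathcal L$ tends to $2/(1\mp\delta)$ at the energies $(1\mp\delta)\varepsilon_*\pm6/\ell$. We have $2/(1-\delta)>2+\delta$ and $2/(1+\delta)<2-\delta$. Thus Theorem 1(a,b) applies at $(1-\delta)\varepsilon_*$, and Theorem 1(c) applies at $(1+\delta)\varepsilon_*$. Since $\delta$ is arbitrary, Theorem 2 follows.

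To prove Eq. (10), we use the optimal-cavity strategy of Ref. [19]. Put $\rho=j_0/\sqrt\varepsilon$, so that the claim reads $-\ln N\sim\frac12\rho^2\ln\rho$. Fix a small $\beta>0$. The constants in the factors $1\pm C\beta$ below are independent of $\beta$.

The covariance operator $K$ of $u(\cdot,0)$ is the Fourier multiplier $4\pi^2a^2$. For a bounded set $S$, let $K_S=1_SK1_S$ and $X_S=\int_S|u|^2$. Then

$$\mathbb E\,e^{-tX_S}=\det(1+tK_S)^{-1}.$$

*Lower bound on $N$.* Let $D$ be a disc of radius $(1+\beta)\rho$. Its free ground state has energy $\varepsilon/(1+\beta)^2$ and density at most $C\varepsilon$. So $D$ holds a level below $\varepsilon$ whenever $X_D\le c_\beta$.

Repeat the construction of Lemma 1 at $z=0$, with three changes. Support the momentum cutoff in $|p|<1+\beta$, use a spatial disc of radius $(1+2\beta)\rho$, and take $\Pi=1(T\ge1-\beta)$. Then

$$\operatorname{rank}\Pi\le\frac{\operatorname{tr}T}{1-\beta}\le(1+C\beta)\frac{\rho^2}4 ,$$

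and $\|(1-\Pi)k_{(x,0)}\|$ is smaller than any power of $1/\rho$ for $x\in D$.

Thus $K_D$ is the sum of two positive operators. One has at most this rank and bounded norm, and the other has trace at most $\rho^{-4}$. For $t=\rho^{2+\beta}$, it follows that

$$\ln\det(1+tK_D)\le(1+C\beta)\tfrac12\rho^2\ln\rho .$$

Finally, $\mathbb P(X_D\le c_\beta)\ge\mathbb Ee^{-tX_D}-e^{-c_\beta t}$, and the last term is negligible. Equation (7) gives the required lower bound.

*Upper bound on $N$.* Take a square $Q$ of integer side close to $2\rho/\beta$ and tile it by unit cells. By Eq. (7), it suffices to bound the probability that $\lambda_Q\le(1+C\beta)\varepsilon$.

The Gaussian quadratic form $Y=\|u\|^2_{H^2(Q)}$ has bounded operator norm and trace at most $C|Q|$, so $\mathbb Ee^{cY}\le e^{C|Q|}$. Hence $Y\le\rho^2\ln^2\rho$, except with the negligible probability $e^{-c\rho^2\ln^2\rho}$. By Sobolev embedding, all but $o(\rho^2)$ cells then have $\sup|u|^2\le\ln^3\rho$. Among these cells, call one *dark* if $\int|u|^2\le\rho^{-2+\beta}$ over it, and *bright* otherwise.

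On a bright cell, write a function $\phi$ as its mean plus a remainder. The Poincaré inequality gives

$$\|\phi\|^2\le C\rho^{2-\beta}\Big(\int V|\phi|^2+\ln^3\!\rho\,\|\nabla\phi\|^2\Big).$$

For large $\rho$, the normalized ground state $\phi$ of $Q$ therefore obeys

$$(1-\beta)\|\nabla\phi\|^2+\rho^{-2+\beta/2}\|\phi\|^2_{\rm bright}\le(1+C\beta)\varepsilon .$$

Consequently, $(\phi-\rho^{-1-\beta/8})_+$ has norm $1-o(1)$, and its support meets the bright cells in an area $o(\rho^2)$. Apply the Faber–Krahn inequality to this function. It shows that the dark cells form a set $S$ of area at least $(1-C\beta)\pi\rho^2$.

For a fixed such $S$, take $t=\rho^{2-\beta}$. The probability that all its cells are dark is at most $e^{|S|}\det(1+tK_S)^{-1}$. Jensen's inequality in an eigenbasis of $K_S$ gives

$$\ln\det(1+tK_S)\ge\frac{|S|}{4\pi^2}\int\ln(1+4\pi^2ta^2)\,dp=(1+o(1))\frac{|S|}{4\pi}\ln t .$$

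There are only $2^{|Q|}=e^{O(\rho^2)}$ choices of $S$. Hence $-\ln N\ge(1-C\beta)\frac12\rho^2\ln\rho$ for large $\rho$. Letting $\beta\to0$ proves Eq. (10). ∎

**Weak disorder: proof of Theorem 3.** In each cross-section, define $\phi=(v^2-\Delta_x)^{-1}(|u|^2-1)$. Then

$$V=v+v^3\phi-v\Delta_x\phi .$$

Integrating by parts and completing the square gives, on functions supported in $\Lambda_{L_0}$,

$$H\ge v-v^3\sup|\phi|-v^2\sup|\nabla_x\phi|^2 .$$

The in-plane power spectrum of $|u|^2-1$ is $\int a^2(p)a^2(p+q)\,dp$. It is bounded and supported in $|q|\le2$, and the same is true for $\partial_z|u|^2$. So $\phi$ and its first derivatives have variance at most $C/v^2$. Likewise, $\nabla_x\phi$ and its first derivatives have variance at most $C\ln(2/v)\le C\mathcal L$.

These fields are quadratic in Gaussian variables. By hypercontractivity, their $L^k$ norms are at most $k$ times their standard deviations. Take $k=\mathcal L$, apply Sobolev embedding on unit cubes, and use Markov's inequality. Except with probability $L_0^{-290}$,

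$$\sup_{\Lambda_{L_0}}|\phi|\le C\mathcal L/v,\qquad\sup_{\Lambda_{L_0}}|\nabla_x\phi|\le C\mathcal L^{3/2}.$$

On this event, $H\ge v-Cv^2\mathcal L^3$ in the cube.

For $0\le\varepsilon\le v-(C+1)v^2\mathcal L^3$, apply Lemma 2(i) with $\mathcal M=\Lambda_{L_0}$, $S=\Lambda_{L_0/3}$, $\mu=v^2$ and $\nu=cvL_0\ge c/\theta$. This gives Eq. (14), and Lemma 4 proves Eq. (6). ∎

## Methods

In this section $\theta$ is small, and $v\ge\theta$ is bounded above by a fixed constant. The large numerical exponents are chosen for convenience.

**Decoupling of the speckle field.** The derivatives of $u$ have variances bounded uniformly in $\theta$. Sobolev embedding and Borell's inequality give, on any unit cube,

$$\mathbb P(\sup|\partial^\alpha u|>t)\le C_\alpha e^{-c_\alpha t^2}.\tag{11}$$

On $|p|\le2$, the derivatives of $\omega$ are uniformly bounded, $|\nabla\omega|<3$, and the Hessian of $\omega$ is at least $1$. For smooth $b$ supported in $|p|<2$, stationary and non-stationary phase therefore give

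$$\Big|\int b\,e^{i(p\cdot x-\omega z)}dp\Big|\le\begin{cases}C(1+|r|)^{-1}&\text{for all }r,\\ C_A(1+|x|)^{-A}&\text{if }|x|\ge4|z|,\end{cases}\tag{12}$$

for every $A$.

**Lemma 1.** *To each cube $B=\Lambda_L(r_0)$ with $L\ge1$, one can attach an orthogonal projection $\Pi_B$ on $L^2(dp)$ of rank at most $CL^2$. The fields $u_B(r)=\int\Pi_Bk_r\,dW$ and $V_B=v|u_B|^2$ have the following properties.*

*(i) For every $A\ge1$, $\sup_B(|u-u_B|+|V-V_B|)\le L^{-A}$ except with probability $C_Ae^{-L^A}$.*

*(ii) Two cubes of the same size satisfy $\|\Pi_B\Pi_{B'}\|\le CL^2/|r_0-r_0'|$. If their centers lie in one cross-section and are at least $40L$ apart, the bound improves to $CL^2/|r_0-r_0'|^5$.*

*(iii) If each event $\mathcal A_i$ is determined by $u_{B_i}$, then*

$$\mathbb P\Big(\bigcap_i\mathcal A_i\Big)\le\prod_i\mathbb P(\mathcal A_i)^{1/\kappa},\qquad\kappa=1+\max_i\sum_{j\ne i}\|\Pi_{B_i}\Pi_{B_j}\| .$$

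*Proof.* Take $r_0=0$. Other centers are obtained by conjugating with the phase of $k_{r_0}$.

Let $P$ project onto functions of $p$ whose Fourier transform is supported in the disc $|y|\le10L$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on the unit disc, and supported in $|p|<2$. Set

$$T=\zeta P\zeta,\qquad \Pi_B=1(T\ge\tfrac12).$$

The rank is at most $2\operatorname{tr}T\le CL^2$.

Since $\zeta k_r=k_r$, we have

$$\|(1-\Pi_B)k_r\|\le2\|(1-T)k_r\|\le2\|(1-P)k_r\|.$$

For $r\in B$, the second line of Eq. (12) makes this smaller than any power of $1/L$. The same holds for derivatives in $r$. Sobolev embedding, Borell's inequality and Eq. (11) now give (i).

For (ii), $T\ge\frac12$ on the range of $\Pi_B$, so $\|\Pi_B\Pi_{B'}\|\le4\|T_BT_{B'}\|$. The last norm is bounded by that of an integral operator on the disc $|y|\le10L$. Up to a constant, its kernel is the integral in Eq. (12) with $b=\zeta^2$, evaluated at $r_0'-r_0+(y'-y,0)$. Its Hilbert–Schmidt norm gives both bounds when $|r_0-r_0'|\ge40L$. For closer centers the first bound is trivial.

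For (iii), we use Theorem 1(i) of Ref. [20]. It states that if jointly Gaussian standard vectors $X_i$ have joint covariance at most $\kappa$ times the identity, then $\mathbb E\prod f_i(X_i)\le\prod(\mathbb Ef_i(X_i)^\kappa)^{1/\kappa}$ for nonnegative $f_i$. Take $X_i$ to be the real coordinates of the noise in the range of $\Pi_{B_i}$. The Schur test bounds their joint covariance by the stated $\kappa$. ∎

**Tunneling estimates.** Let $G_L$ be the Dirichlet resolvent of $H$ in $\Lambda_L$ at energy $\varepsilon$.

**Lemma 2.** *Let $0\le\varepsilon\le2$ and $f=(H-\varepsilon)\psi$, with $\psi$ locally in $H^2$.*

*(i) Suppose that $H\ge\varepsilon+\mu$ on functions supported in an open set $\mathcal M$, with $\mu>0$. Let $F\ge0$ be Lipschitz and compactly supported in $\mathcal M$, with $|\nabla_\theta F|^2\le\mu/4$. If $F$ equals its maximum $\nu\ge1$ on $S$, then*

$$\|\psi\|_S\le Ce^{-\nu}\|\psi\|_{\mathcal M}+C\mu^{-1}\|f\|_{\mathcal M}.$$

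*(ii) Let $\chi$ have first and second derivatives bounded by a constant, and let $S$ contain the unit neighborhood of $\operatorname{supp}\nabla\chi$. Then $\|[H,\chi]\psi\|\le C(\|\psi\|_S+\|f\|_S)$.*

*(iii) If $\chi\in C_c^\infty(\Lambda_L)$, $0\le\chi\le1$ and $\chi=1$ on $\Lambda_{L/3}$, then*

$$\|\psi\|_{\Lambda_{L/3}}\le\|G_L\|\big(\|f\|_{\Lambda_L}+\|[H,\chi]\psi\|\big).$$

*Parts (i) and (ii) also hold for $\psi$ in the domain of $H_M$.*

*Proof.* For real Lipschitz $g$ of compact support, Agmon's identity reads

$$\langle g\psi,(H-\varepsilon)g\psi\rangle=\operatorname{Re}\langle g\psi,gf\rangle+\big\||\nabla_\theta g|\,\psi\big\|^2 .$$

It remains valid when $\psi$ vanishes on the walls of a wire.

For (i), take $g=e^F-1$. Then $|\nabla_\theta g|^2\le\frac\mu2(g^2+1_{\mathcal M})$, which gives $\|g\psi\|\le\|\psi\|_{\mathcal M}+2\|gf\|/\mu$. Divide by $e^\nu-1$.

For (ii), take a cutoff $g$ supported in $S$ and equal to $1$ on $\operatorname{supp}\nabla\chi$. Since $V\ge0$, the identity bounds $\nabla_\theta\psi$ on that support by $C(\|\psi\|_S+\|f\|_S)$.

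Part (iii) follows from $\chi\psi=G_L(\chi f+[H,\chi]\psi)$. ∎

**Absence of resonances.** The next estimate differentiates eigenvalues along the radial direction of the random variables, as in Ref. [21].

**Lemma 3.** *For $L\ge L_0$ and $0\le\varepsilon\le1$, $\mathbb P(\|G_L\|>L^{299})\le L^{-285}$.*

*Proof.* Let $B=\Lambda_L$. We first show that, except with probability $CL^{-391}$, every segment of length $1/4$ in $B$ parallel to the $x_1$ axis contains a subinterval of length $L^{-2}$ on which $|u|\ge2/L$.

Fix $200$ distinct interior points of such a segment. The covariance matrix of $u$ at these points is nonsingular, because $a>0$ on an open set. It is also independent of $\theta$ and of the position of the segment. So all $200$ values have modulus at most $4/L$ with probability at most $CL^{-400}$. Take a union bound over a net of spacing $L^{-2}$, which has $CL^9$ points. The assertion follows on the event $\sup|\nabla u|\le L$, which is controlled by Eq. (11).

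By Lemma 1(i), we may replace $V$ by $V_B$ with an error below $L^{-299}$, and $V_B\ge vL^{-2}$ on these subintervals. On an interval of length between $1/4$ and $1/3$, we have

$$|\phi(y)|^2\le2|\phi(y')|^2+\tfrac23\|\phi'\|^2.$$

Integrate over $y$, average $y'$ over the subinterval, and sum over intervals tiling $B$. This gives

$$\|\phi\|^2\le\tfrac23L^4v^{-1}\langle\phi,V_B\phi\rangle+\tfrac29\|\partial_{x_1}\phi\|^2 .$$

Every normalized eigenfunction of energy at most $2$ therefore has $\langle V_B\rangle\ge vL^{-4}/2$.

Write $V_B=t\,\widehat V$, where $t$ is the squared length of the complex Gaussian vector that defines $u_B$. It is independent of $\widehat V$ and has a Gamma law. The density of $\ln t$ is at most $(\operatorname{rank}\Pi_B)^{1/2}\le CL$.

Condition on $\widehat V$. The values of $t$ for which every segment contains a subinterval with $V_B\ge vL^{-2}$ form a half-line. On it, each eigenvalue below $2$ increases with $\ln t$ at rate at least $vL^{-4}/2$. Since $V_B\ge0$, only $CL^3/\theta$ eigenvalue branches can lie below $2$. The probability that $t$ is on this half-line and some eigenvalue is within $2L^{-299}$ of $\varepsilon$ is thus at most

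$$CL\cdot L^3\theta^{-1}\cdot L^{-295}v^{-1}\le CL^{-290}.\qquad∎$$

**From one scale to the infinite system.** We follow the multiscale scheme of Refs. [22,23]. Its version for correlated Gaussian potentials [24] needs much faster decay of correlations, so we give the full argument.

For a cube of half-side $L$, let $\gamma(\varepsilon)$ be the least $\gamma\ge0$ such that

$$\|\psi\|_{\Lambda_{L/3}}\le\gamma\,\|\psi\|_{\Lambda_L}+L^{400}\|(H-\varepsilon)\psi\|_{\Lambda_L}\quad\text{for all }\psi\in H^2(\Lambda_L).\tag{13}$$

A change of $V-\varepsilon$ by at most $\epsilon'$ in the cube changes $\gamma$ by at most $L^{400}\epsilon'$.

**Lemma 4.** *Let $\varepsilon_1\le1$. Suppose that, for $L=L_0$,*

$$\mathbb P\big(\gamma(\varepsilon)>L^{-3}\big)\le L^{-280}\quad\text{for every }\varepsilon\in[0,\varepsilon_1].\tag{14}$$

*Then almost surely $H$ has pure point spectrum in $[0,\varepsilon_1]$, and its eigenfunctions there obey $\|\psi\|_{\Lambda_1(r)}\le C_\psi e^{-c|r|^{2/3}}$.*

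*Proof.* Assume Eq. (14) at some scale $L\ge L_0$. Call a cube of that size *singular* at $\varepsilon$ if $\gamma(\varepsilon)>4L^{-3}$.

*Step 1: distant cubes.* Let $\tilde\gamma$ be computed with $V_B$ in place of $V$. By Lemma 1(i), $|\gamma-\tilde\gamma|\le L^{-3}$ at all energies, outside an event whose probability is smaller than any power of $1/L$. Hence $\mathbb P(\tilde\gamma(\varepsilon)>2L^{-3})\le2L^{-280}$. Outside the same event, a cube singular at $\varepsilon$ has $\tilde\gamma>2L^{-3}$ at the nearest point of an energy grid of spacing $L^{-403}$.

For $J\le7$ cubes with centers mutually at least $L^3$ apart, Lemma 1(ii) gives $\kappa\le1.1$. Lemma 1(iii) and a union bound over the grid yield

$$\mathbb P\big(\text{all $J$ cubes are singular at some common }\varepsilon\in[0,\varepsilon_1]\big)\le L^{404-254J}.\tag{15}$$

*Step 2: decay across nonsingular cubes.* Use the cubes centered on $(2L/3)\mathbb Z^3$. Their inner thirds tile space, and the cubes themselves cover it $27$ times. Suppose that none of them meeting a set $S$ is singular. Summing Eq. (13) in squares gives

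$$\|\psi\|_S\le\tfrac12\|\psi\|_{S^+}+6L^{400}\|(H-\varepsilon)\psi\|_{S^+},\tag{16}$$

where $S^+$ is the $2L$-neighborhood of $S$ in the maximum norm.

*Step 3: induction.* Put $L'=L^4$. The cube $\Lambda_{L'}$ contains $CL^9$ of the smaller cubes. By Eq. (15) with $J=7$, except with probability $CL^{-1311}$, all singular cubes are centered within distance $L^3$ of at most six points.

Some cubic shell of width $cL'$ between $\Lambda_{L'/3}$ and the boundary then meets no singular cube. Place the transition of a cutoff $\chi$ in the middle of this shell, and iterate Eq. (16) $cL^3$ times. Lemmas 2(ii,iii) and 3 give, except with a further probability $L'^{-285}$,

$$\|\psi\|_{\Lambda_{L'/3}}\le CL'^{299}\,2^{-cL^3}\|\psi\|_{\Lambda_{L'}}+CL'^{399}\|(H-\varepsilon)\psi\|_{\Lambda_{L'}} .$$

This proves Eq. (14) at scale $L'$, and hence at all scales $L_k=L_0^{4^k}$.

*Step 4: eigenfunctions.* Apply Eq. (15) with $J=2$ to $\Lambda_{L_k}$ and each of the at most $CL_k^{39}$ lattice cubes centered in $L_k^3\le|r|\le L_k^{13}$. The total probability is at most $CL_k^{-65}$. By the Borel–Cantelli lemma, almost surely and for all large $k$, no such pair is singular at a common energy.

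For spectrally almost every $\varepsilon$, there is a solution $\psi\ne0$ of $H\psi=\varepsilon\psi$ with $\|\psi\|_{\Lambda_L}\le C_\psi L^2$ for all $L\ge1$ [25, Sec. C.5]. The cube $\Lambda_{L_k}$ must be singular at this energy for all large $k$. Otherwise Eq. (13) would give $\|\psi\|_{\Lambda_{L_k/3}}\le4C_\psi/L_k$ along a subsequence, forcing $\psi=0$. All cubes in the corresponding annuli are therefore nonsingular.

For large $|r|$, choose $k$ with $4L_k^3\le|r|<4L_k^{12}$. Starting from $\Lambda_1(r)$, Eq. (16) can be iterated $c|r|/L_k\ge c|r|^{2/3}$ times inside the annulus. This gives the stated decay. Spectrally almost every energy in $[0,\varepsilon_1]$ is thus an eigenvalue, so the spectrum there is pure point. ∎

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).
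3. S. S. Kondov *et al.*, Science **334**, 66 (2011).
4. F. Jendrzejewski *et al.*, Nat. Phys. **8**, 398 (2012).
5. G. Semeghini *et al.*, Nat. Phys. **11**, 554 (2015).
6. D. Delande and G. Orso, Phys. Rev. Lett. **113**, 060601 (2014).
7. E. Fratini and S. Pilati, Phys. Rev. A **91**, 061601(R) (2015).
8. M. Piraud, L. Sanchez-Palencia and B. van Tiggelen, Phys. Rev. A **90**, 063639 (2014).
9. M. Pasek, G. Orso and D. Delande, Phys. Rev. Lett. **118**, 170403 (2017); arXiv:1609.01065.
10. X. Yu *et al.*, arXiv:2602.07654 (2026).
11. V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).
12. W. De Roeck, A. Elgart and M. Fraas, arXiv:2203.03786.
13. G. M. Falco, A. A. Fedorenko, J. Giacomelli and M. Modugno, Phys. Rev. A **82**, 053405 (2010).
14. F. Klopp, Ann. Henri Poincaré **3**, 711 (2002).
15. OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026).
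16. W. Kirsch and B. Simon, J. Funct. Anal. **75**, 396 (1987).
17. P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).
18. G. A. Hagedorn, Commun. Math. Phys. **77**, 1 (1980).
19. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975).
20. W.-K. Chen, N. Dafnis and G. Paouris, Adv. Math. **280**, 643 (2015); arXiv:1306.2410.
21. P. D. Hislop and F. Klopp, J. Funct. Anal. **195**, 12 (2002).
22. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
23. H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
24. W. Fischer, H. Leschke and P. Müller, J. Stat. Phys. **101**, 935 (2000).
25. B. Simon, Bull. Amer. Math. Soc. **7**, 447 (1982).
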